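# Splitting and segregation in reaction-cross-diffusion systems: arbitrary dimension and general pressure laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Fagioli, Santambrogio and Schmidtchen proved that a scheme alternating reaction and optimal transport converges for a system of two species with a common pressure. Their theorem requires one space dimension, data of bounded variation, and two conditions on the pressure at the vacuum. We remove these restrictions. In every dimension, for any number of species, all bounded data and every internal energy with positive second derivative, the scheme converges along subsequences. The individual densities, their fluxes and the iterated transport maps all converge strongly. In the same generality, every weak solution preserves segregation whenever the reaction does.

## 1. Introduction

This paper concerns the system
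$$
\partial_t\rho_i=\operatorname{div}\big(\rho_i\nabla\chi'(\sigma)\big)+f_i(\rho),\qquad \sigma=\rho_1+\dots+\rho_N, \tag{1.1}
$$
for $N$ population densities in a bounded domain $\Omega\subset\mathbb R^d$, with no-flux boundary conditions. The convex function $\chi$ is an internal energy, $\chi'(\sigma)$ is the pressure felt by all species, and $f$ describes growth, competition and conversion.

The model goes back to [BT, GP]. The total density diffuses while the composition is only transported, so one expects that species with disjoint territories never mix. This was proved in [BGHP] for ordered supports on an interval, and in [BHIM] in several dimensions without vacuum. The common velocity is essential, since species with different drifts can mix [CJSY, EP].

In [CFSS], solutions with vacuum are constructed by alternating the reaction ODE with a minimising movement in the Wasserstein distance. The convergence theorem there assumes that:

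- $d=1$ and $N=2$;
- the initial densities and the ratio $\rho_1/\sigma$ have bounded variation;
- $\chi'(0^+)=0$, and a primitive of $\chi''(\sigma)/\sigma$ is integrable at the origin.

Compactness comes from the monotonicity of transport maps on the line.

In several dimensions, existence was obtained in [GPS, PX, J1] through strong convergence of the pressure gradient. Recently, [MM] treated general pressures and species-dependent drifts on the torus, and [HMS] proved convergence of an implicit Euler scheme for the pressures $\sigma^\gamma$, $\gamma\ge1$. In these works the species converge only weakly. The reaction must then be linear in the composition, and segregation does not pass to the limit.

The closest result to ours is due to Jacobs [J2], who constructs a non-mixing Lagrangian solution on $\mathbb R^d$. He treats the pressures $\sigma^\gamma$, $\gamma\geq1$, and their incompressible limit, with growth rates depending on the pressure and a nutrient. His proof uses an Aronson–Bénilan estimate and needs bounds on the gradient and the Laplacian of the initial pressure.

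We prove strong convergence of the scheme of [CFSS] in every dimension, assuming only $\chi''>0$ and bounded data. The reaction may depend nonlinearly on each species. We also show that the compositions of the optimal maps converge, as was shown in [ALS] for a single equation with regular positive data.

The main task is to show that particles stay away from the vacuum. This is also the strategy of [J2], but for general $\chi$ there is no scaling and no Aronson–Bénilan estimate to use. We work instead with the Baiocchi-type variable $w=\int_0^t\beta(\sigma)\,ds$, where $\beta'(\sigma)=\sigma\chi''(\sigma)$. A logarithmic estimate shows that $w$ stays positive along almost every trajectory, and $\sigma$ is locally bounded below wherever $w>0$.

We remove the extraction of a subsequence when the total reaction depends only on $\sigma$. We do not prove uniqueness for general reactions.

Section 2 contains the setting, the scheme and the main result. Section 3 contains the proof and ends with the segregation theorem. Section 4 discusses examples and the remaining question.

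## 2. Preliminaries and main result

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be bounded, open and connected, with $C^2$ boundary and outer normal $\nu$. We assume:

**(H1)** $\chi\in C([0,\infty))\cap C^2((0,\infty))$ and $\chi''>0$.

**(H2)** $f:[0,\infty)^N\to\mathbb R^N$ is locally Lipschitz, $f(0)=0$, $f_i(z)\ge0$ when $z_i=0$, and $\sum_i f_i(z)\le\Lambda\sum_i z_i$ for some $\Lambda\ge0$.

These hypotheses cover the energies and reactions of [CFSS], as well as logarithmic and fast-diffusion pressures. By convexity, $\sigma\chi'(\sigma)\to0$ as $\sigma\to0$. Hence
$$\beta(\sigma):=\sigma\chi'(\sigma)-\chi(\sigma)+\chi(0)$$
is continuous, vanishes at $0$, and has the positive derivative $\sigma\chi''(\sigma)$ on $(0,\infty)$. We write
$$
u=\beta(\sigma),\qquad v=-\frac{\nabla u}{\sigma},\qquad r=\frac{\rho}{\sigma},\qquad \mathcal E(\sigma)=\int_\Omega\chi(\sigma)\,dx .
$$
The composition $r$ takes values in the simplex $\mathbb S=\{r\in[0,1]^N:\sum_i r_i=1\}$. On the vacuum we set $v=0$ and give $r$ any value in $\mathbb S$. The reaction is encoded by
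$$
g(\sigma,r)=\frac1\sigma\sum_if_i(\sigma r),\qquad R(\sigma,r)=\frac{f(\sigma r)}{\sigma}-g(\sigma,r)\,r,
$$
with $g=R=0$ for $\sigma=0$. Both functions are bounded and Lipschitz in $r$, uniformly for bounded $\sigma$.

**Definition 2.1 (Weak solutions).** A weak solution of (1.1) is a weakly-$*$ continuous curve $\rho:[0,\infty)\to L^\infty(\Omega;[0,\infty)^N)$ such that $u\in L^2(0,T;H^1(\Omega))$ for all $T$ and
$$
\int_\Omega(\rho_i(t)-\rho_i(0))\varphi=\int_0^t\!\!\int_\Omega\big(\rho_iv\cdot\nabla\varphi+f_i(\rho)\varphi\big)
$$
for all $i$, all $t\ge0$ and all $\varphi\in C_c^\infty(\mathbb R^d)$.

Other equations with no-flux conditions are understood in the same way. We always fix Borel representatives.

### 2.1. The equation for the total density

We shall study nonnegative solutions, in the class of Definition 2.1, of the no-flux problem
$$
\partial_t\sigma=\Delta\beta(\sigma)+b\sigma, \tag{2.1}
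$$
where $b(t,x)$ is measurable and bounded on bounded time intervals. We need three known tools.

**Lemma 2.2 (Chain rule, cf. [AL]).** *Let $\sigma$ solve (2.1). Let $\psi$ be Lipschitz and nondecreasing, let $\Psi'=\psi\circ\beta$, and let $\zeta$ be the product of a nonnegative smooth function of $t$ and one of $x$. Then $\int\Psi(\sigma)\zeta$ is absolutely continuous on every $[0,T]$, and*
$$
\frac d{dt}\int_\Omega\Psi(\sigma)\zeta=\int_\Omega\Big(\Psi(\sigma)\partial_t\zeta-\nabla u\cdot\nabla(\psi(u)\zeta)+b\sigma\psi(u)\zeta\Big). \tag{2.2}
$$
*Moreover,*
$$
\mathcal E(\sigma(t))+\int_0^t\!\!\int_\Omega\sigma|v|^2=\mathcal E(\sigma(0))+\int_0^t\!\!\int_\Omega b\,\sigma\chi'(\sigma). \tag{2.3}
$$

*Proof.* By the product rule we may take $\zeta=\zeta(x)$. Let $M$ bound $\sigma$ on $[0,T]$. The functional $\int\Psi(\cdot)\zeta$, restricted to densities between $0$ and $M$, is convex and lower semicontinuous on the Hilbert space $H^1(\Omega)'$. The function $\psi(u)\zeta\in L^2(0,T;H^1)$ represents a subgradient at $\sigma$, and $\partial_t\sigma\in L^2(0,T;(H^1)')$. Thus (2.2) is the chain rule for convex functionals [Br, Lemme 3.3].

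For (2.3), take $\zeta=1$ and $\psi(\beta(\sigma))=\chi'(\max\{\sigma,\varepsilon\})$, and let $\varepsilon\to0$. The dissipation converges monotonically and the other integrands converge uniformly. ∎

**Lemma 2.3 (Comparison).** *Let $D$ be a bounded open set of class $C^2$, let $\Gamma$ be a union of components of $\partial D$, and let $L\ge0$. Let $\sigma_1,\sigma_2\ge0$ be bounded, and put $z=\sigma_1-\sigma_2$ and $y=\beta(\sigma_1)-\beta(\sigma_2)$. Suppose that $y\in L^2(t_0,t_1;H^1(D))$, $y\le0$ on $\Gamma$, $z(t_0)\le0$, and*
$$\partial_tz-\Delta y+Lz\le F$$
*against nonnegative test functions vanishing on $\Gamma$, with $F$ bounded. Then $\int_D z(t)_+\le\int_{t_0}^t\int_DF_+$ for a.e. $t$.*

*Proof.* We recall the duality argument, cf. [V]. Let $\alpha=y/z$ where $z\ne0$, and $\alpha=1$ elsewhere. Truncating $\alpha$ to $[1/n,n]$ and mollifying, we find smooth $\alpha_n\geq 1/n$ with $(y-\alpha_nz)/\sqrt{\alpha_n}\to0$ in $L^2$.

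Given $0\le\theta\in C_c^\infty((t_0,t_1)\times D)$, solve
$$\partial_t\varphi+\alpha_n\Delta\varphi-L\varphi=-\theta,\qquad \varphi(t_1)=0,$$
with zero Dirichlet data on $\Gamma$ and zero Neumann data elsewhere. Then $0\le\varphi(t)\le\int_t^{t_1}\|\theta(s)\|_\infty ds$. Multiplication by $\Delta\varphi$ bounds $\sqrt{\alpha_n}\Delta\varphi$ in $L^2$ independently of $n$. Since $y\,\partial_\nu\varphi\ge0$ on $\Gamma$,
$$
\iint z\theta\le\iint F_+\varphi+\iint(y-\alpha_nz)\Delta\varphi .
$$
Let $n\to\infty$, let $\theta$ approximate $\delta^{-1}\mathbf 1_{(t-\delta,t)}\mathbf 1_{\{z>0\}}$, and let $\delta\to0$. ∎

Write $\mathrm{ev}_t(\gamma)=\gamma(t)$. An *integral curve* of $v$ is an absolutely continuous $\gamma:[0,T]\to\bar\Omega$ with $\dot\gamma=v(t,\gamma)$ a.e. The following is the case of bounded $c$ of [BCF, Theorem 1.1]; see also [Ma].

**Theorem 2.4 (Superposition principle).** *Let $\mu\ge0$ be a narrowly continuous no-flux solution of $\partial_t\mu+\operatorname{div}(\mu v)=c\mu$ on $[0,T]\times\bar\Omega$, with $c$ bounded and $\iint|v|^2d\mu\,dt<\infty$. Then there is a finite measure $\lambda$, concentrated on integral curves of $v$, such that*
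$$\mu(t)=(\mathrm{ev}_t)_\#\big(e^{\int_0^tc(s,\gamma(s))ds}\lambda\big)\qquad\text{for every }t\in[0,T].$$

### 2.2. Splitting scheme

Fix $\tau\in(0,1)$ and set $\rho^0=\rho_0$.

**Reaction step.** For each $x$, solve $\dot z=f(z)$ with $z(0)=\rho^n(x)$, and put $\rho^{n+1/2}(x)=z(\tau)$.

**Diffusion step.** With $d_2$ the quadratic Wasserstein distance, let
$$
\rho^{n+1}=\operatorname*{argmin}_\rho\Big\{\frac1{2\tau}\sum_id_2^2(\rho_i,\rho_i^{n+1/2})+\mathcal E\Big(\sum_i\rho_i\Big)\Big\}, \tag{2.4}
$$
where $\rho_i\in L^1(\Omega)$ is nonnegative and has the mass of $\rho_i^{n+1/2}$. Proposition 3.2 shows that the minimiser exists and is unique, and that a single optimal map $S^{n+1}$ sends each $\rho_i^{n+1/2}$ to $\rho_i^{n+1}$.

**Combination of both steps.** For $t\in[n\tau,(n+1)\tau)$ set
$$
\rho_\tau(t)=\rho^n,\qquad v_\tau(t)=-\nabla\beta(\sigma^n)/\sigma^n,\qquad X_\tau(t)=S^n\circ\dots\circ S^1,
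$$
with $v_\tau=0$ and $X_\tau=\mathrm{id}$ when $n=0$. Define $\sigma_\tau$ and $r_\tau$ accordingly.

**Theorem 2.5 (Convergence to weak solutions).** *Assume (H1) and (H2), and let $\rho_0\in L^\infty(\Omega;[0,\infty)^N)$. Every sequence $\tau\to0$ has a subsequence along which (i) and (ii) hold for some weak solution $\rho\in C([0,\infty);L^1(\Omega))$ with $\rho(0)=\rho_0$.*

*(i) For all $T<\infty$ and $1\le q<\infty$,*
$$\sup_{t\le T}\|\rho_\tau(t)-\rho(t)\|_{L^q(\Omega)}\to0,\qquad \rho_{\tau,i}v_\tau\to\rho_iv\ \text{ in }L^2((0,T)\times\Omega).$$

*(ii) For every $t$, $X_\tau(t)\to X(t)$ in $L^2(\sigma_0\,dx)$, where $X$ is the flow of $v$ given by Theorem 3.9.*

*Moreover:*

*(iii) Suppose that $f_i=0$ on $\{z_i=0\}$ and $f_j=0$ on $\{z_j=0\}$. If $\rho_{0,i}\rho_{0,j}=0$ a.e., then every weak solution with datum $\rho_0$ satisfies $\rho_i(t)\rho_j(t)=0$ a.e., for all $t$.*

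*(iv) If $\sum_if_i(z)$ depends only on $\sum_iz_i$, then the weak solution is unique and the whole family converges.*

## 3. Proof of the main result

We may assume $\sigma_0\not\equiv0$. Fix $T>0$. Constants may depend on $T$ and on the data, but not on $\tau$.

Sections 3.1–3.4 give strong convergence of the total density and the total flux. Sections 3.5 and 3.6 construct the flow of an arbitrary solution of (2.1). Sections 3.7 and 3.8 apply this flow to the species.

### 3.1. Estimates for the reaction step

For $H\in C^1(\mathbb R^N)$ put $K_H=gH+\nabla H\cdot R$.

**Proposition 3.1 (Expansion of the reaction step).** *We have $\rho^{n+1/2}\ge0$ and $\sigma^{n+1/2}\le e^{\Lambda\tau}\sigma^n$. Uniformly for bounded $\sigma^n$,*
$$
\begin{aligned}
\sigma^{n+1/2}H(r^{n+1/2})&=\sigma^nH(r^n)+\tau\sigma^nK_H(\sigma^n,r^n)+o(\tau),\\
\chi(\sigma^{n+1/2})&=\chi(\sigma^n)+\tau\sigma^n\chi'(\sigma^n)g(\sigma^n,r^n)+o(\tau).
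\end{aligned}
$$

*Proof.* The first two claims follow from (H2). Along a nonzero solution $z=\sigma r$ of the ODE, $\dot\sigma=\sigma g$ and $\dot r=R$. The derivatives of $\sigma H(r)$ and $\chi(\sigma)$ are therefore $\sigma K_H$ and $\sigma\chi'(\sigma)g$. These are continuous functions of $z$, also at $z=0$, and $z$ moves by $O(\tau)$ during the step. ∎

### 3.2. Estimates for the diffusion step

Write $\mathcal D(\sigma)=\int_{\{\sigma>0\}}|\nabla\beta(\sigma)|^2/\sigma$. We use the dual problem, as in [JKT], and De Giorgi's variational interpolation [AGS]. Neither needs displacement convexity.

**Proposition 3.2 (One transport map for all species).** *Let $\bar\rho=\bar\sigma\bar r$ with $0\not\equiv\bar\sigma\le M$. Problem (2.4), with datum $\bar\rho$ and step $h>0$, has a unique solution $\rho$. Its total density $\sigma=\sigma^{[h]}$ satisfies $\sigma\le M$. There are a Lipschitz function $p$ and a map $S$ such that, with $\mathcal T=\mathrm{id}+h\nabla p$,*
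$$
\nabla\beta(\sigma)=\sigma\nabla p,\qquad \mathcal T\circ S=\mathrm{id}\quad\bar\sigma\text{-a.e.},\qquad \rho_i=S_\#\bar\rho_i=(\bar r_i\circ\mathcal T)\,\sigma .
$$
*Furthermore, $\sum_id_2^2(\rho_i,\bar\rho_i)=h^2\mathcal D(\sigma)$, and*
$$
\mathcal E(\sigma^{[\tau]})+\frac\tau2\mathcal D(\sigma^{[\tau]})+\frac12\int_0^\tau\mathcal D(\sigma^{[h]})\,dh\le\mathcal E(\bar\sigma). \tag{3.1}
$$

*Proof.* Let $\chi^*$ be the Legendre transform of the superlinear function $\chi(\sigma)+(\sigma-M-1)_+^3$ on $[0,\infty)$. It is $C^1$, nondecreasing, bounded below, and superlinear at $+\infty$. For $p\in C(\bar\Omega)$ set
$$
p^c(y)=\min_{x\in\bar\Omega}\Big(p(x)+\frac{|x-y|^2}{2h}\Big),\qquad J(p)=\int_\Omega p^c\bar\sigma-\int_\Omega\chi^*(p).
$$
Replacing $p$ by $\max_y(p^c(y)-|\cdot-y|^2/2h)\le p$ leaves $p^c$ unchanged and does not decrease $J$. We may thus restrict $J$ to functions with Lipschitz constant at most $\operatorname{diam}\Omega/h$. On this class $J\to-\infty$ as $\|p\|_\infty\to\infty$, so a Lipschitz maximiser $p$ exists.

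For a.e. $y$, the minimum defining $p^c(y)$ is attained only at $S(y)=y-h\nabla p^c(y)$. The first variation of $J$ then gives
$$S_\#\bar\sigma=(\chi^*)'(p)=:\sigma .$$
Let $A=\{\sigma>M\}=\{p>\chi'(M)\}$. Since $p(S(y))\le p(y)$, we have $S^{-1}(A)\subset A$. Hence $\int_A\sigma\le\int_A\bar\sigma\le M|A|$, and $\sigma\le M$.

It follows that $p\in\partial\chi(\sigma)$ and $\chi^*(p)=\beta(\sigma)-\chi(0)$. So $\beta(\sigma)$ is Lipschitz with gradient $\sigma\nabla p$. For $\bar\sigma$-a.e. $y$, the point $S(y)$ is an interior point of differentiability of $p$, and minimality gives $\mathcal T(S(y))=y$.

Let $\rho'$ be a competitor with total density $\sigma'$, and let $\pi$ be the sum of optimal plans between $\rho_i'$ and $\bar\rho_i$. Then
$$
\int\frac{|x-y|^2}{2h}d\pi+\mathcal E(\sigma')\ge\int p^c\bar\sigma-\int p\sigma'+\mathcal E(\sigma')\ge\int p^c\bar\sigma-\int p\sigma+\mathcal E(\sigma).
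$$
Equality forces $x=S(y)$ $\pi$-a.e., and it holds for $\rho_i'=S_\#\bar\rho_i$. This identifies the minimiser and its transport cost.

Finally, the minimal value $m(h)$ is concave in $1/h$, hence locally Lipschitz, and $m'(h)=-\frac12\mathcal D(\sigma^{[h]})$ wherever it is differentiable. As $m(h)\le\mathcal E(\bar\sigma)$ for all $h$, integration gives (3.1). ∎

### 3.3. Combined estimates for a full step

The two propositions give $\sigma^n\le e^{\Lambda n\tau}\|\sigma_0\|_\infty$. For $t\in(n\tau,(n+1)\tau]$, let $\tilde\sigma_\tau(t)=\sigma^{[t-n\tau]}$, computed from the datum $\rho^{n+1/2}$. By uniqueness of the minimiser, this depends weakly continuously on $t$ in each such interval.

Summing (3.1) and using Proposition 3.1, we get, for $n\tau\le T$,
$$
\mathcal E(\sigma^n)+\frac12\int_0^{(n+1)\tau}\!\!\!\int_\Omega\sigma_\tau|v_\tau|^2+\frac12\int_0^{n\tau}\!\mathcal D(\tilde\sigma_\tau)
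\le\mathcal E(\sigma_0)+\int_0^{n\tau}\!\!\int_\Omega\sigma_\tau\chi'(\sigma_\tau)g(\sigma_\tau,r_\tau)+o(1). \tag{3.2}
$$
In particular, both dissipation terms are bounded.

**Lemma 3.3 (Approximate equations).** *For $H\in C^1(\mathbb R^N)$ and $\varphi\in C_c^\infty(\mathbb R^d)$, uniformly in $t\le T$,*
$$
\Big[\int_\Omega\sigma_\tau H(r_\tau)\varphi\Big]_0^t=\int_0^t\!\!\int_\Omega\sigma_\tau\Big(H(r_\tau)v_\tau\cdot\nabla\varphi+K_H(\sigma_\tau,r_\tau)\varphi\Big)+o(1). \tag{3.3}
$$

*Proof.* Put $\mu^k=\sigma^kH(r^k)$. By Proposition 3.2, $\mathcal T_\#\mu^{n+1}=\mu^{n+1/2}$. Hence
$$
\int(\mu^{n+1}-\mu^{n+1/2})\varphi=\int\mu^{n+1}(\varphi-\varphi\circ\mathcal T)=-\tau\int\mu^{n+1}\nabla p\cdot\nabla\varphi+O\big(\tau^2\mathcal D(\sigma^{n+1})\big).
$$
Add the expansion of Proposition 3.1 and sum over $n$. By (3.2), the Taylor remainders add up to $O(\tau)$, and moving the endpoints of the time integrals to $t$ costs $O(\sqrt\tau)$. ∎

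### 3.4. Convergence of the total density and flux

The integral on the right of (3.3) is uniformly Hölder continuous in $t$. By the Arzelà–Ascoli theorem and a diagonal argument, we may therefore assume that
$$\sigma_\tau H(r_\tau)(t)\overset{*}{\rightharpoonup}\mu_H(t)\qquad\text{for }H\in\{1,r_1,\dots,r_N,|r|^2\},$$
locally uniformly in $t\geq0$. Write $\sigma=\mu_1$ and $\rho_i=\mu_{r_i}$. We may also assume that $r_\tau$ generates a Young measure on $\mathbb S$. Averages with respect to it are denoted by $\langle\cdot\rangle$.

**Proposition 3.4 (Strong convergence of the sum).** *The limit $\sigma$ solves (2.1) with $b=\langle g(\sigma,\cdot)\rangle$. If $t_\tau\to t$, then $\sigma_\tau(t_\tau)\to\sigma(t)$ in $L^1(\Omega)$. Moreover, $\sigma_\tau v_\tau\to\sigma v$ in $L^2((0,T)\times\Omega)$.*

*Proof.* By compact embedding, $\sigma_\tau\to\sigma$ in $L^\infty(0,T;H^1(\Omega)')$. By (3.2), $\beta(\sigma_\tau)$ is bounded in $L^2(\tau,T;H^1)$. Hence
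$$\iint(\sigma_\tau-\sigma)(\beta(\sigma_\tau)-\beta(\sigma))\to0,$$
and $\sigma_\tau\to\sigma$ in measure. The same argument applies to $\tilde\sigma_\tau$, because $d_2^2(\tilde\sigma_\tau(t),\sigma^{n+1/2})\le C\tau$ and $|\sigma^{n+1/2}-\sigma^n|\le C\tau$.

Any weak $L^2$ limit $Z$ of $\sqrt{\sigma_\tau}\,v_\tau$ satisfies $\sqrt\sigma Z=-\nabla u$. Thus $u\in L^2(0,T;H^1)$ and $Z=\sqrt\sigma\,v$ on $\{\sigma>0\}$. The analogous statement holds for $\tilde\sigma_\tau$. Taking $H=1$ in (3.3) gives (2.1).

Now use (3.2) with $n=\lfloor t_\tau/\tau\rfloor$. The lower limits of the three terms on the left are at least
$$\mathcal E(\sigma(t)),\qquad \frac12\int_0^t\!\!\int_\Omega\sigma|v|^2,\qquad \frac12\int_0^t\!\!\int_\Omega\sigma|v|^2 .$$
By (2.3), the right-hand side converges to the sum of these three numbers. So each term converges. Convergence of the first term and strict convexity of $\chi$ give $\sigma_\tau(t_\tau)\to\sigma(t)$ in $L^1$. Convergence of the second gives $\sqrt{\sigma_\tau}\,v_\tau\to\sqrt\sigma\,v$ in $L^2$. ∎

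### 3.5. The positivity set

In this subsection and the next, $\sigma$ is an arbitrary solution of (2.1) with $\sigma_0\not\equiv0$. Let $\sigma\le M$ and $|b|\le L$ on $[0,2T]$. The mass of $\sigma(t)$ is bounded below on this interval. For $x\in\bar\Omega$ put
$$
\Omega_\ell(x)=\Omega\cap B_\ell(x),\qquad Q_\ell(t,x)=(t-\ell^2,t+\ell^2)\times\Omega_\ell(x),\qquad \Theta(Q_\ell)=\ell^{-d}\iint_{Q_\ell}|\nabla u|^2 .
$$
All cylinders lie in $(0,2T)\times\Omega$, and $(\cdot)_Q$ denotes the mean over $Q$. For small $\ell$, each $\Omega_\ell(x)$ contains a ball of radius $\ell/4$ and has Poincaré constant at most $C\ell$.

Let $P$ be the set of $(t,x)\in(0,2T)\times\bar\Omega$ such that $\sigma$ has a positive essential infimum on some $Q_\ell(t,x)$. It is relatively open.

**Lemma 3.5 (Positivity from small energy).** *For each $a>0$ there is $\delta>0$ with the following property. If $\ell\le\delta$, $\Theta(Q_\ell)\le\delta$ and $(\sigma)_{Q_\ell}\ge4a$, then $\sigma\ge a$ a.e. on $Q_{\ell/2}$.*

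*Proof.* Choose $\varphi\in C_c^\infty(\Omega_\ell)$ with $\int\varphi=1$, $0\le\varphi\le C\ell^{-d}$ and $|\nabla\varphi|\le C\ell^{-d-1}$. By (2.1), the function $m(s)=\int\sigma(s)\varphi$ satisfies
$$
\operatorname{osc}_I m\le C\Big(\ell^{-d}\int_I\!\int_{\Omega_\ell}|\nabla u|^2\Big)^{1/2}+C\ell^2\qquad\text{if }|I|\le8\ell^2. \tag{3.4}
$$
Let $\bar u(s)$ be the mean of $u(s)$ on $\Omega_\ell$. Poincaré's inequality gives $(|u-\bar u|^2)_{Q_\ell}\le C\delta$. As $\beta^{-1}$ is uniformly continuous on $[0,\beta(M)]$, the mean of $|\sigma-\beta^{-1}(\bar u)|$ tends to zero with $\delta$, and so does that of $|\sigma-m|$. By (3.4), $\sigma$ is then close in mean to a constant. Thus $\ell^{-d-2}|Q_\ell\cap\{\sigma<2a\}|$ is as small as we wish.

We now apply De Giorgi's iteration. Set
$$\kappa_j=\beta(a)+2^{-j}(\beta(2a)-\beta(a)),\qquad \ell_j=\tfrac\ell2(1+2^{-j}),\qquad A_j=Q_{\ell_j}\cap\{u<\kappa_j\},$$
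and $y_j=\min\{(\kappa_j-u)_+,\ \kappa_j-\beta(a)\}$. Let $\zeta_j$ be a standard cutoff between $Q_{\ell_{j+1}}$ and $Q_{\ell_j}$, not required to vanish on $\partial\Omega$.

Use (2.2) with $\zeta=\zeta_j^2$, $\psi(u)=-(\kappa_j-u)_+$ and $\Psi(\sigma)=\int_\sigma^\infty(\kappa_j-\beta)_+$. Since $\beta'$ is bounded on $[a,2a]$, we have $c\,y_j^2\le\Psi(\sigma)\le C\mathbf 1_{\{u<\kappa_j\}}$. Therefore
$$
\sup_s\int(y_j\zeta_j)^2+\iint|\nabla(y_j\zeta_j)|^2\le C4^j\ell^{-2}|A_j| .
$$
On $A_{j+1}$ we have $y_j\zeta_j\ge c2^{-j}$. The parabolic Sobolev embedding into $L^{2+4/d}$ shows that $Y_j=\ell^{-d-2}|A_j|$ satisfies $Y_{j+1}\le C^{j+1}Y_j^{1+2/d}$. Hence $Y_j\to0$ if $Y_0$ is small. ∎

Define
$$w(t,x)=\int_0^tu(s,x)\,ds .$$
Then $\Delta w(t)=\sigma(t)-\sigma_0-\int_0^tb\sigma$ is bounded, with zero Neumann data. By elliptic regularity, $w(t)$ is bounded in $W^{2,q}(\Omega)$ for every $q<\infty$. So $w$ is Lipschitz and $\nabla w$ is continuous on $[0,T]\times\bar\Omega$. Also, $w$ is nondecreasing in $t$.

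**Proposition 3.6 (Positivity of $w$ implies positivity of $\sigma$).** *If $t\le T$, $x\in\bar\Omega$ and $w(t,x)>0$, then $(t,x)\in P$.*

*Proof.* **Step 1: $(t_0,x)\in P$ for some $t_0<t$.** Let $E=\int_0^T|\nabla u|^2ds\in L^1(\Omega)$. We claim that
$$
\ell^{2-d}\int_{\Omega_\ell(x)}E\to0\qquad\text{as }\ell\to0. \tag{3.5}
$$
This is clear for $d\le2$. For $d\ge3$, use (2.2) with $\psi(u)=u$ and the superharmonic function $\zeta(y)=(|y-x|^2+\varepsilon^2)^{1-d/2}$. With $U=\frac12\int_0^Tu^2ds$, this gives
$$
\int_\Omega E\zeta\le C+\int_\Omega U\Delta\zeta-\int_{\partial\Omega}U\partial_\nu\zeta\le C_x,
$$
because $|\partial_\nu\zeta|\le C_x|y-x|^{2-d}$ on the $C^2$ boundary. Thus $E\,|\cdot-x|^{2-d}$ is integrable, which proves (3.5).

Cut $(0,t)\times\Omega_\ell(x)$ into $n$ cylinders $Q_\ell(t_j,x)$, where $2n\ell^2=t$. By (3.5), the average of $\Theta$ over these cylinders tends to zero as $n\to\infty$. The average of the means of $u$ tends to $w(t,x)/t>0$. So, for some $a>0$, a fixed positive fraction of the cylinders satisfy $(\sigma)_Q\ge4a$. Lemma 3.5 applies to one of them.

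**Step 2: radial subsolutions.** The function $\sigma$ is a supersolution of
$$
\partial_t\underline\sigma=\Delta\beta(\underline\sigma)-L\underline\sigma . \tag{3.6}
$$
Call a ball $B$ with centre $x_1\in\Omega$ *admissible* if $(y-x_1)\cdot\nu(y)>0$ on $\bar B\cap\partial\Omega$. Every point of $\bar\Omega$ lies in arbitrarily small admissible balls: for $x\in\partial\Omega$, take $B_\ell(x-\frac\ell2\nu(x))$.

Let $\underline\sigma$ be a radially nonincreasing subsolution in such a ball, with $\beta(\underline\sigma)=0$ on $\partial B$. Its extension by zero is a subsolution of the no-flux problem in $\Omega$. To see this, multiply the test function by
$$\theta_\varepsilon=\min\{1,\varepsilon^{-1}\operatorname{dist}(\cdot,(B\cap\Omega)^c)\}.$$
For small $\varepsilon$, admissibility gives $\nabla\beta(\underline\sigma)\cdot\nabla\theta_\varepsilon\ge0$, so the extra term has the right sign. The same argument works with a small ball around $x_1$ removed.

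**Step 3: the case $\beta(\sigma)\le K\sigma$ on $[0,M]$.** By Step 1, there are $a>0$ and an admissible ball $B\ni x$ with $\sigma(t_0)\ge a$ on $B\cap\Omega$. Let $\underline\sigma_B$ solve (3.6) in $B$, with zero Dirichlet data and $\underline\sigma_B(t_0)=a$.

This solution is obtained by implicit time discretisation [AL] and satisfies $0\le\underline\sigma_B\le a$. It is radially nonincreasing. Indeed, at each discrete step $\beta(\underline\sigma_B)$ is the unique minimiser of a convex functional which Schwarz symmetrisation does not increase.

Let $B'\subset B$ be a ball centred at $x$. Lemma 2.3, applied in $\Omega$ and then in $B$, gives $\sigma\ge\underline\sigma_B\ge\underline\sigma_{B'}$ on $(t_0,2T)\times(B'\cap\Omega)$. If $(\lambda_1,\varphi_1)$ is the first Dirichlet eigenpair of $B'$, then
$$
\frac d{dt}\int\underline\sigma_{B'}\varphi_1\ge-(\lambda_1K+L)\int\underline\sigma_{B'}\varphi_1 .
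$$
So the mass of $\underline\sigma_{B'}$ is bounded below on $[t_0,2T]$. Being bounded and radially nonincreasing, $\underline\sigma_{B'}$ is bounded below by a positive constant on a fixed ball around $x$. Hence $(t,x)\in P$.

**Step 4: the remaining case $\limsup_{\sigma\to0}\beta(\sigma)/\sigma=\infty$.** We show that $P_t=\{y:(t,y)\in P\}$ equals $\bar\Omega$.

Cover $\Omega$ by $O(\ell^{-d})$ sets $\Omega_\ell(x_j)$ with bounded overlap. Then $\sum_j\Theta(Q_\ell(t,x_j))=o(\ell^{-d})$, while the lower bound on the mass gives $\sum_j(\sigma)_{Q_\ell(t,x_j)}\ge c\ell^{-d}$. By Lemma 3.5, $P_t\neq\emptyset$. Since $P_t$ is relatively open and $\Omega$ is connected, it suffices to prove that $B\cap\bar\Omega\subset P_t$ for every admissible $B=B_\ell(x_1)$ with $x_1\in P_t$.

Choose $a,\ell_0>0$ with $B_{2\ell_0}(x_1)\subset B\cap\Omega$ and $\sigma\ge a$ on $Q_{2\ell_0}(t,x_1)$. Given $\ell'\in(\ell_0,\ell)$, put
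$$
c=\frac{\ell'-\ell_0}{\ell_0^2},\qquad A=L+\frac{(d-1)(c+1)}{\ell_0},\qquad \xi=\ell'+c(s-t)-|y-x_1| .
$$
Choose $\kappa\in(0,a)$ with $\beta(\kappa)>\kappa\ell(c+e^{A\ell})$. Let $W=0$ for $\xi\le0$, and for $\xi>0$ let $W$ be a solution of
$$W'=c\,\beta^{-1}(W)+\kappa e^{A\xi},\qquad W(0)=0 .$$
By the choice of $\kappa$, $W$ exists and stays below $\beta(\kappa)$ on $[0,\ell]$. For $\underline\sigma=\beta^{-1}(W(\xi))$, $\xi>0$ and $|y-x_1|>\ell_0$, we compute
$$
\Delta\beta(\underline\sigma)-\partial_s\underline\sigma-L\underline\sigma=\kappa Ae^{A\xi}-\frac{d-1}{|y-x_1|}\big(c\underline\sigma+\kappa e^{A\xi}\big)-L\underline\sigma\ge0 .
$$
The kink at $\xi=0$ adds a nonnegative measure to the left-hand side.

Outside $B_{\ell_0}(x_1)$, the function $\underline\sigma$ vanishes at time $t-\ell_0^2$. Until a time slightly after $t$, it vanishes on $\partial B$ and lies below $\sigma$ on $\partial B_{\ell_0}(x_1)$. Step 2 and Lemma 2.3, applied in $\Omega\setminus\bar B_{\ell_0}(x_1)$, give $\sigma\ge\underline\sigma$. Hence $B_{\ell'}(x_1)\cap\bar\Omega\subset P_t$, and we let $\ell'\to\ell$. ∎

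### 3.6. Particle trajectories

For small $a>0$ define the relatively closed sets
$$P_a=\{(t,x)\in(0,T]\times\bar\Omega:\ \sigma\ge a\text{ a.e. on }Q_{a\sqrt t}(t,x)\}.$$
They increase as $a$ decreases.

**Lemma 3.7 (Regularity of the velocity).** *There is a Borel function $G_a$ with values in $[0,\infty]$ such that $\int_0^T\!\int_\Omega tG_a^2<\infty$ and*
$$|v(t,x)-v(t,y)|\le|x-y|\big(G_a(t,x)+G_a(t,y)\big)\qquad\text{for }(t,x),(t,y)\in P_a .$$

*Proof.* Suppose $\sigma\ge a$ on a small cylinder $Q_{4\ell}$. Let $\zeta$ be a cutoff between $Q_{3\ell}$ and $Q_{4\ell}$, and let $u_h=h^{-1}\int_t^{t+h}u$. Test the time average of (2.1) with $\zeta^2\partial_tu_h$. Since $\beta$ is bi-Lipschitz on $[a,M]$, we have $\partial_t\sigma_h\,\partial_tu_h\ge c(|\partial_t\sigma_h|^2+|\partial_tu_h|^2)$ on the support of $\zeta$ for small $h$. Young's inequality and $h\to0$ give
$$
\iint_{Q_{3\ell}}|\partial_t\sigma|^2\le C_a\iint_{Q_{4\ell}}\big(\ell^{-2}|\nabla u|^2+1\big).
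$$
By the equation, the same bound holds for $\Delta u$. The local $H^2$ estimate for the Neumann problem extends it to $D^2u$ on $Q_{2\ell}$. The Gagliardo–Nirenberg inequality gives
$$\int_{\Omega_\ell}|\nabla u|^4\le C\|u\|_\infty^2\int_{\Omega_{2\ell}}\big(|D^2u|^2+\ell^{-2}|\nabla u|^2\big).$$
As $|\nabla v|\le C_a(|D^2u|+|\nabla u|^2)$, we obtain
$$
\iint_{Q_\ell}\big(\ell^2|\nabla v|^2+|v|^2\big)\le C_a\iint_{Q_{4\ell}}\big(|\nabla u|^2+1\big). \tag{3.7}
$$

A Whitney-type covering provides points $(t_j,x_j)\in P_a$ and radii $\ell_j=a\sqrt{t_j}/4$ such that the cylinders $Q_{4\ell_j}(t_j,x_j)$ have bounded overlap. It also provides cutoffs $\zeta_j$ for $Q_{\ell_j}(t_j,x_j)$ with $|\nabla\zeta_j|\le C/\ell_j$ and $\sum_j\zeta_j=1$ on $P_a$. By (3.7), the field $V=\sum_j\zeta_jv$ satisfies $\int_0^Tt\|V(t)\|_{H^1(\Omega)}^2dt<\infty$.

Extend $V(t)$ to $H^1(\mathbb R^d)$ and let $G_a$ be a multiple of the maximal function of $|\nabla V(t)|$. The standard pointwise inequality for Sobolev functions gives the claim outside a null set, on which we put $G_a=\infty$. ∎

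Call a finite measure $\lambda$ on curves *dominated* if it is concentrated on integral curves of $v$ and $(\mathrm{ev}_t)_\#\lambda\le C\sigma(t)\,dx$ for all $t\in[0,T]$. By (2.3), $\lambda$-a.e. curve then belongs to $H^1(0,T)$.

**Proposition 3.8 (Particles avoid the vacuum).** *Let $\lambda$ be dominated. For $\lambda$-a.e. $\gamma$ there is $a>0$ such that $(t,\gamma(t))\in P_a$ for all $t\in(0,T]$.*

*Proof.* **Step 1: a logarithmic estimate.** With integrals over $(0,T)\times\Omega$, set
$$
A_\varepsilon=\iint\frac{|\nabla u|^2}{u+\varepsilon},\qquad B_\varepsilon=\iint\frac{(u+\varepsilon)|\nabla w|^2}{(w+\varepsilon)^2}.
$$
Taking $\psi(u)=\log(u+\varepsilon)$ and $\zeta=1$ in (2.2) gives
$$
A_\varepsilon\le|\Omega|\int_0^M|\log(\beta+\varepsilon)|+L\iint\sigma\,|\log(u+\varepsilon)| .
$$
Since $\beta>0$ on $(0,M]$, dominated convergence shows that $A_\varepsilon=o(|\log\varepsilon|)$.

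Next, integration by parts gives
$$
B_\varepsilon=\iint\frac{\nabla u\cdot\nabla w}{w+\varepsilon}+\iint\frac{u+\varepsilon}{w+\varepsilon}\,\Delta w\le\sqrt{A_\varepsilon B_\varepsilon}+C|\log\varepsilon| .
$$
Here we used that $\Delta w$ is bounded and $u/(w+\varepsilon)=\partial_t\log(w+\varepsilon)$. Hence $B_\varepsilon=O(|\log\varepsilon|)$, and
$$
\iint\frac{\sigma|v||\nabla w|}{w+\varepsilon}\le\sqrt{A_\varepsilon B_\varepsilon}=o(|\log\varepsilon|). \tag{3.8}
$$

**Step 2: positive times.** Since $w$ is nondecreasing in time, $\frac d{dt}w(t,\gamma(t))\ge\nabla w\cdot v$ along an integral curve. So, for $s<t$,
$$
\log\frac{w(s,\gamma(s))+\varepsilon}{w(t,\gamma(t))+\varepsilon}\le I_\varepsilon(\gamma):=\int_0^T\frac{|v||\nabla w|}{w+\varepsilon}(t',\gamma(t'))\,dt' .
$$
By (3.8) and Fatou's lemma, $\liminf_{\varepsilon\to0}I_\varepsilon(\gamma)/|\log\varepsilon|=0$ for $\lambda$-a.e. $\gamma$. Along such a curve, $w$ cannot vanish after having been positive.

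On the other hand, $\sigma=0$ a.e. on $\{w=0\}$. So for $\lambda$-a.e. $\gamma$ we have $w(s,\gamma(s))>0$ for a.e. $s$, and therefore for all $s\in(0,T]$. By Proposition 3.6, the graph of $\gamma$ over $(0,T]$ lies in $P$. By compactness, its part over any interval $[t_*,T]$ with $t_*>0$ lies in some $P_a$.

**Step 3: small times.** For a.e. $x\in\Omega$,
$$\ell^{-d}\int_0^{8\ell^2}\!\!\int_{\Omega_\ell(x)}|\nabla u|^2\to0\qquad\text{as }\ell\to0 .$$
Indeed, by Lebesgue's differentiation theorem the upper limit is at most $C\int_0^{1/k}|\nabla u(s,x)|^2ds$ for every $k$. For $\lambda$-a.e. $\gamma$, the point $x=\gamma(0)$ has this property and is a Lebesgue point of $\sigma_0$ with $\sigma_0(x)>0$.

Take $\ell=\sqrt t/2$ and let $t\to0$. Then $\Theta(Q_\ell(t,x))\to0$. By (3.4) on $I=[0,8\ell^2]$, we also have $(\sigma)_{Q_\ell(t,x)}\ge c\,\sigma_0(x)$ for small $t$. Lemma 3.5 gives a positive lower bound for $\sigma$ on $Q_{\sqrt t/4}(t,x)$, uniform for small $t$. Finally, $|\gamma(t)-x|=o(\sqrt t)$ because $\gamma\in H^1$. Hence there is $a>0$ with $(t,\gamma(t))\in P_a$ for all small $t$. ∎

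We now use the maximal function estimate of [CDL] along individual curves, in the spirit of [CC].

**Theorem 3.9 (Flow of the filtration equation).** *There is a Borel map $X:[0,T]\times\Omega\to\bar\Omega$, unique up to $\sigma_0$-null sets, such that $X(\cdot,x)$ is an integral curve of $v$ starting at $x$ for $\sigma_0$-a.e. $x$, and $X(t)_\#\sigma_0\le C\sigma(t)$ for all $t$. The maps $X(t)$ are injective on a common set of full $\sigma_0$-measure, and*
$$
\sigma(t)=X(t)_\#\big(e^{\int_0^tb(s,X(s))ds}\sigma_0\big). \tag{3.9}
$$
*Let $q$ and $k$ be bounded, and let $q\sigma$ be a no-flux solution of $\partial_t(q\sigma)+\operatorname{div}(q\sigma v)=k\sigma$. Then, for every $t$,*
$$
q(t,X(t))=q(0)+\int_0^t(k-bq)(s,X(s))\,ds\qquad\sigma_0\text{-a.e.} \tag{3.10}
$$

*Proof.* Let $\mathcal G$ be the Borel set of integral curves $\gamma\in H^1$ such that, for all large integers $n$, the graph of $\gamma$ over $(0,T]$ lies in $P_{1/n}$ and $\int_0^TtG_{1/n}(t,\gamma(t))^2dt<\infty$. By Lemma 3.7 and Proposition 3.8, every dominated measure is concentrated on $\mathcal G$.

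The distance $\delta(t)$ between two curves of $\mathcal G$ satisfies $|\dot\delta|\le G\delta$ for some $G$ with $\int_0^T tG^2dt<\infty$. If $\delta$ vanishes at a positive time, Gronwall's lemma gives $\delta\equiv0$. If $\delta(0)=0$, then
$$
\delta(t)\le\delta(s)\,e^{\int_s^tG}\le C\sqrt s\;e^{C\sqrt{\log(T/s)}}\longrightarrow0\qquad\text{as }s\to0 .
$$
So each $\mathrm{ev}_t$ is injective on $\mathcal G$. By the Lusin–Souslin theorem, it has a Borel image and a Borel inverse.

Define $X(t)=\mathrm{ev}_t\circ(\mathrm{ev}_0|_{\mathcal G})^{-1}$, extended by the identity. Theorem 2.4, applied to $\sigma$, produces a dominated measure with initial marginal $\sigma_0$. This gives the stated properties of $X$, including (3.9). Any other such flow induces a dominated measure, and so agrees with $X$.

To prove (3.10), add a constant to $q$ so that $q\ge1$. This does not change $k-bq$. Theorem 2.4, applied to $q\sigma$ with $c=k/q$, again produces a dominated measure. Therefore
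$$q(t)\sigma(t)=X(t)_\#\big(e^{\int_0^t(k/q)(s,X(s))ds}q(0)\sigma_0\big).$$
Comparing with (3.9) and using injectivity, we find
$$q(t,X(t))=q(0)\exp\int_0^t(k/q-b)(s,X(s))\,ds\qquad\sigma_0\text{-a.e.}$$
Differentiating the right-hand side and using Fubini's theorem gives (3.10). ∎

### 3.7. Convergence of the species

*Proof of Theorem 2.5 (i).* We return to the limit of Section 3.4. Since $\sigma_\tau v_\tau$ converges strongly, we can pass to the limit in (3.3):
$$
\partial_t\mu_H+\operatorname{div}(\mu_Hv)=\sigma\langle K_H(\sigma,\cdot)\rangle .
$$
For every $t$ we have $\mu_H(t)=q_H(t)\sigma(t)$ with $q_H$ bounded, and $q_H=\langle H\rangle$ a.e. on $\{\sigma>0\}$. By (3.10), along the flow,
$$
\frac d{dt}q_H=\langle\nabla H\cdot R\rangle+\langle(g-b)H\rangle .
$$
Let $\bar r=\rho/\sigma$, and consider the variance $\mathcal V=q_{|r|^2}-|\bar r|^2$. Using $\langle g-b\rangle=0$ and $\langle r-\bar r\rangle=0$, we obtain along the flow
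$$
\frac d{dt}\mathcal V=2\big\langle(r-\bar r)\cdot(R(\sigma,r)-R(\sigma,\bar r))\big\rangle+\big\langle(g-b)|r-\bar r|^2\big\rangle\le C\mathcal V .
$$
Initially $\mathcal V=0$. By Gronwall's lemma and (3.9), $\sigma(t)\mathcal V(t)=0$ for every $t$.

If $t_\tau\to t$, expanding the square gives
$$
\int_\Omega\sigma_\tau(t_\tau)\,|r_\tau(t_\tau)-\bar r(t)|^2\longrightarrow\int_\Omega\sigma(t)\mathcal V(t)=0 .
$$
Together with Proposition 3.4, this shows that $\rho_\tau(t_\tau)\to\rho(t)$ in $L^1$, and hence in every $L^q$ with $q<\infty$. Since $t_\tau\to t$ was arbitrary, $\rho$ is continuous and the convergence is uniform on $[0,T]$.

It follows that $\rho_{\tau,i}v_\tau=r_{\tau,i}\sigma_\tau v_\tau\to\rho_iv$ in $L^2$. Taking $H=r_i$ in (3.3) shows that $\rho$ is a weak solution. ∎

*Proof of Theorem 2.5 (ii).* Let $Y_\tau(t)=\mathcal T^1\circ\dots\circ\mathcal T^n$ be the a.e. inverse of $X_\tau(t)$, and let $Y(t)$ be that of $X(t)$. Each reaction step multiplies the total density by a factor $e^{O(\tau)}$. So these compositions are well defined, and $X_\tau(t)_\#\sigma_0\le C\sigma_\tau(t)$.

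The label $Y_\tau$ is unchanged by the reaction step and is composed with $\mathcal T$ in the diffusion step. Hence (3.3) holds with $H(Y_\tau)$ in place of $H(r_\tau)$ and $gH(Y_\tau)$ in place of $K_H$. By (i), $\sigma_\tau g(\sigma_\tau,r_\tau)\to b\sigma$ strongly. Any weak limit $q\sigma$ of $\sigma_\tau H(Y_\tau)$ therefore satisfies (3.10) with $k=bq$, which means that $q=H(Y)$.

Taking $H(y)=y_j$ and $H(y)=|y|^2$, we get $\int\sigma_\tau(t)|Y_\tau(t)-Y(t)|^2\to0$. For every Lipschitz map $\Phi$, it follows that
$$
\limsup_{\tau\to0}\int\sigma_0|X_\tau(t)-\Phi|^2\le C\lim_{\tau\to0}\int\sigma_\tau(t)\,|\mathrm{id}-\Phi\circ Y_\tau(t)|^2\le C\int\sigma_0|X(t)-\Phi|^2,
$$
with $C$ independent of $\Phi$. Let $\Phi\to X(t)$ in $L^2(\sigma_0\,dx)$. ∎

### 3.8. Segregation and uniqueness

Let $\rho$ be any weak solution. Its total density solves (2.1) with $b=g(\sigma,r)$. Applying (3.10) to each $\rho_i$ shows that, along $\sigma_0$-a.e. trajectory, the composition has an absolutely continuous version satisfying
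$$
\dot r=R\big(\sigma(t,X(t)),r\big). \tag{3.11}
$$

*Proof of Theorem 2.5 (iv).* Write $\sum_if_i(z)=\phi(\sum_iz_i)$, with $\phi$ locally Lipschitz. Let $\sigma$ and $\sigma'$ be the total densities of two solutions with the same datum. Lemma 2.3 with $L=0$, applied to both signs of the difference, gives
$$\|\sigma(t)-\sigma'(t)\|_1\le\int_0^t\|\phi(\sigma)-\phi(\sigma')\|_1\,ds .$$
So $\sigma=\sigma'$ by Gronwall's lemma. The two solutions then have the same flow, and their compositions solve the same Lipschitz equation (3.11). ∎

Part (iii) is the case $\mathcal C=\{z_iz_j=0\}$ of our last theorem. The cone need not be convex.

**Theorem 3.10 (Segregation and invariant cones).** *Let $\mathcal C\subset[0,\infty)^N$ be a closed cone. The following are equivalent:*

*(a) $\mathcal C$ is forward invariant under $\dot z=f(z)$.*

*(b) Every weak solution with $\rho(0)\in\mathcal C$ a.e. satisfies $\rho(t)\in\mathcal C$ a.e., for all $t$.*

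*Moreover, suppose that $f_i=0$ on $\{z_i=0\}$ and $f_j=0$ on $\{z_j=0\}$. Then, for every weak solution, the overlap $\mathcal O(t)=\int_\Omega\sigma r_ir_j$ satisfies*
$$e^{-Ct}\mathcal O(0)\le\mathcal O(t)\le e^{Ct}\mathcal O(0)\qquad\text{on }[0,T].$$

*Proof.* Spatially constant solutions show that (b) implies (a).

Assume (a). We may suppose that $\mathcal K=\mathcal C\cap\mathbb S$ is nonempty. For $r_*\in\mathcal K$ and $\sigma>0$, the solution of the ODE starting at $\sigma r_*$ stays in $\mathcal C$. Hence
$$\operatorname{dist}(r_*+hR(\sigma,r_*),\mathcal K)=o(h)\qquad\text{as }h\downarrow0 .$$
Along (3.11), choose $r_*\in\mathcal K$ nearest to $r(t)$. For a.e. $t$,
$$
\frac d{dt}\operatorname{dist}(r,\mathcal K)\le|R(\sigma,r)-R(\sigma,r_*)|\le C\operatorname{dist}(r,\mathcal K).
$$
Gronwall's lemma and (3.9) give (b).

Under the last hypothesis, $|R_i|\le Cr_i$ and $|R_j|\le Cr_j$. So $r_ir_j$ changes by a factor between $e^{-Ct}$ and $e^{Ct}$ along each trajectory. Formula (3.9) gives the bounds on $\mathcal O$. ∎

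## 4. Concluding remarks

Two Lotka–Volterra reactions are simulated in [CFSS, Section 4]. For $f_i=\rho_i(1-\sigma)$, as for $f=0$, Theorem 2.5 gives a unique solution and convergence of the whole family, in every dimension and with vacuum. For $f_1=\rho_1(1-\sigma)$ and $f_2=\rho_2(1-\sigma/2)$, Theorem 3.10 shows that the species are segregated at some time if and only if they are segregated initially.

We have not proved that the whole family converges when the total growth rate depends on the composition. By (3.11), the initial datum and the evolution of $\sigma$ determine all the species. The remaining question, raised in [J2] for power laws, is whether the initial datum determines $\sigma$.
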